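# Entropy length and the rate of $\mathbb F$-convergence to arbitrary tangent flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Ma and Zhang proved that a Ricci flow with a closed smooth tangent flow converges to it in Bamler's $\mathbb F$-distance at a rate $|\log\lambda|^{-\beta}$. We prove an estimate that assumes nothing about the tangent flow: the $\mathbb F$-distance between two rescalings is bounded by an explicit power of the length of the flow, measured by the pointed entropy. Finite length therefore gives uniqueness and a rate, even for noncompact or singular tangent flows. We obtain logarithmic rates at all cylindrical and all asymptotically conical singularities. For closed smooth tangent flows we determine the optimal exponent $\beta$ by proving matching upper and lower bounds.

## 1. Introduction

Let $(M^n,g_t)$ be a Ricci flow on a closed connected manifold, with a conjugate heat flow $d\nu_t=(4\pi|t|)^{-n/2}e^{-f}dg_t$, $t<0$. As in [CMZ2], there are two cases.

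* **(A)** The flow is defined on $(-\infty,0]$ and has bounded Nash entropy, and $\nu$ is the conjugate heat kernel based at $(p_0,0)$. We let $\lambda\to0$.
* **(S)** The flow is defined on $[-T,0)$ and is singular at time $0$. The flow $\nu$ is a singular conjugate heat kernel, that is, a locally smooth limit of kernels based at $(p_i,t_i)$ with $t_i\uparrow0$. We let $\lambda\to\infty$.

Let $\mathcal X^\lambda$ be the metric flow pair $(\lambda^2g_{t/\lambda^2},\nu_{t/\lambda^2})$. Tangent flows are the subsequential $\mathbb F$-limits of $\mathcal X^\lambda$.

For an interval $J$, let $d^J_{\mathbb F}$ be the $\mathbb F$-distance over $J$ with no exceptional times [Bam2]. It is the infimum of the numbers $r$ for which there are isometric embeddings of the two time-$t$ slices into spaces $Z_t$, and couplings $q_t$ of the two reference measures, such that
$$\int W_1^{Z_{t_1}}(\nu^1_{x|t_1},\nu^2_{y|t_1})\,dq_{t_2}(x,y)\le r\qquad\text{for all }t_1\le t_2\text{ in }J.\tag{1.1}$$

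### Previous results

If one tangent flow $\mathcal X^\infty$ is closed and smooth, Chan–Ma–Zhang proved that it is unique [CMZ1] and that
$$d_{\mathbb F}^{[-A,-1/A]}(\mathcal X^\lambda,\mathcal X^\infty)\le C|\log\lambda|^{-\beta}\tag{1.2}$$
for some $\beta>0$ [CMZ2]. The exponent comes from the Łojasiewicz inequality of Sun–Wang [SW].

Later work concerns smooth norms in a gauge adapted to a smooth model. For closed integrable shrinkers, Choi–Lai [CL] proved exponential convergence. For all closed shrinkers, Li [Li], building on Choi–Hung [CH], proved an exponential–polynomial dichotomy with exact polynomial asymptotics. For noncompact models, convergence with a rate on expanding compact domains is known for cylinders (Fang–Li [FL1]), generalized cylinders [FL2, GC], and asymptotically conical shrinkers (Li–Yan–Zhang [LYZ]).

To my knowledge, no estimate like (1.2) was known for noncompact or singular tangent flows, and no matching lower bound was known.

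### New results

Put $s=-\log|t|$ and
$$\mathcal W(s)=\int_M\big(|t|(|\nabla f|^2+R)+f-n\big)\,d\nu_t .$$
This function is bounded and nondecreasing. For an interval $\Omega$ of values of $s$, define the *entropy length*
$$L(\Omega)=\int_\Omega\big(\sqrt{\mathcal W'}+\mathcal W'\big)\,ds .$$
The second term is always integrable. Let $\Omega_N=(-\infty,-N]$ in case (A) and $\Omega_N=[N,\infty)$ in case (S).

Fix $Y<\infty$ such that the scalar curvature and the heat kernel satisfy
$$|t|R\ge-Y,\qquad K(x,t;y,t')\le Y(t-t')^{-n/2}.\tag{1.3}$$
Such a $Y$ exists by the maximum principle and [Bam1, Theorem 7.1], because the Nash entropies at all base points are uniformly bounded below. This last fact is [MZ] in case (A) and follows from [Per] in case (S).

**Theorem 1.** *For each $A\ge1$ there is $C=C(n,Y,A)$ with the following properties.*

*(a) Let $N\ge4+4\log A$ and $\lambda\le\lambda'$. Suppose $\Omega=[2\log\lambda-N,\,2\log\lambda'+N]$ lies in the domain of $\mathcal W$. Then*
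$$d_{\mathbb F}^{[-A,0)}(\mathcal X^\lambda,\mathcal X^{\lambda'})\le C\big(L(\Omega)+e^{-N/4}\big)^{\frac1{n+16}} .$$

*(b) If $L(\Omega_N)<\infty$ for some $N$, then the tangent flow $\mathcal X^\infty$ is unique. For large $|\log\lambda|$,*
$$d_{\mathbb F}^{[-A,0)}(\mathcal X^\lambda,\mathcal X^\infty)\le C\big(L(\Omega_{|\log\lambda|})+e^{-|\log\lambda|/4}\big)^{\frac1{n+16}} .$$

No upper curvature bound or diameter bound is assumed, and $\mathcal X^\infty$ may be singular and noncompact. The constant does not depend on $\lambda'/\lambda$. Unlike (1.2), the estimate is uniform up to time $0$.

**Corollary 2.** *The bound $d_{\mathbb F}^{[-A,0)}(\mathcal X^\lambda,\mathcal X^\infty)=O(|\log\lambda|^{-\beta})$ holds in each of the following situations.*

*(a) $|\mathcal W(s)-\lim\mathcal W|=O(|s|^{-1-2\gamma})$ on $\Omega_N$ for some $\gamma>0$. Here $\beta=\gamma/(n+16)$.*

*(b) In case (S), one tangent flow is a round cylinder. Here any $\beta<1/(n+16)$ works.*

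*(c) In case (S), one tangent flow is a smooth asymptotically conical shrinker. Here $\beta>0$ depends only on the shrinker.*

Now suppose that a tangent flow is a closed smooth shrinker $(M,g_o,f_o)$. By [Li, Theorems 1.1 and 1.6, and §5], there are diffeomorphisms $\psi_s$ with
$$\psi_s^*(e^sg_{-e^{-s}})=g_o+\xi(s),\qquad \operatorname{div}_{f_o}\xi(s)=0,$$
such that one of the following holds as $|s|\to\infty$ in $\Omega_N$.

* *Fast case:* $\xi(s)=O(e^{-\gamma|s|})$ in every $C^k$, for some $\gamma>0$.
* *Slow case:* $|s|^p\xi(s)\to\xi_*\ne0$ in every $C^k$, for a rational $p\in(0,1]$.

**Theorem 3.** *Let $A>1$. In the fast case, $d_{\mathbb F}^{[-A,-1/A]}(\mathcal X^\lambda,\mathcal X^\infty)=O(e^{-c|\log\lambda|})$ for some $c>0$. In the slow case there is $C$, depending on the flow and on $A$, such that for large $|\log\lambda|$,*
$$C^{-1}|\log\lambda|^{-p}\le d_{\mathbb F}^{[-A,-1/A]}(\mathcal X^\lambda,\mathcal X^\infty)\le C|\log\lambda|^{-p}.$$

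Thus in the slow case the best exponent in (1.2) is exactly $p$. By [Li, §7], there are ancient flows with $p=1$ on $\mathbb{CP}^{2m}$ and with $p=1/2$ on $\mathbb{CP}^{2m+1}$, $m\ge1$. So the logarithmic form of (1.2) cannot be improved in general.

I do not claim that the exponent $1/(n+16)$ is optimal, or that the entropy length is always finite.

**Method.** Theorem 1(b) is in the spirit of Colding's Dini-type criterion for tangent cones [Col]. One cannot simply add Hölder estimates between consecutive scales, because that would require a small power of the entropy drops to be summable. We show instead that, in Perelman's measure-preserving gauge, the heat kernels move in total variation by an amount *linear* in the entropy length (Lemma 5). We then recover distances from heat kernels, so that the Hölder loss occurs only once (Proposition 8).

## 2. Preliminaries

In §§2–4, $C$ depends only on $n,Y,A$.

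### The gauge

Let $\Phi_t$ be diffeomorphisms solving $\partial_t\Phi_t=-\nabla f\circ\Phi_t$. By the conjugate heat equation, the probability measure $m=\Phi_t^*\nu_t$ is independent of $t$. This gauge is due to Perelman and is also used in [FL1, LYZ]. All $L^p$ norms refer to $m$ or $m\otimes m$. With $t=-e^{-s}$, set
$$G_s=|t|^{-1}\Phi_t^*g_t,\qquad F_s=f(\cdot,t)\circ\Phi_t .$$
In §§2–5, geometric quantities at time $s$ refer to $G_s$, and $d_s$ is its distance. Put
$$\Sigma=\operatorname{Ric}+\nabla^2F-\tfrac12G,\qquad w=2\Delta F-|\nabla F|^2+R+F-n .$$
Then $\partial_sG=-2\Sigma$ and $\mathcal W=\int w\,dm$.

The heat equation becomes $\partial_sU=\mathcal L_sU$, where $\mathcal L_s=\Delta-\nabla F\cdot\nabla$ satisfies
$$\int V\mathcal L_sU\,dm=-\int\langle\nabla U,\nabla V\rangle_{G_s}\,dm.$$
Write its solution operator from time $a$ to time $b>a$ as
$$P_{a,b}u(x)=\int k_{a,b}(x,y)u(y)\,dm(y).$$
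The measure $k_{a,b}(x,\cdot)m$ is the pulled-back conjugate heat kernel measure. The function $k_{a,b}$ has integral $1$ in each variable separately, and it satisfies $\partial_bk=\mathcal L_b^xk$ and $\partial_ak=-\mathcal L_a^yk$.

### Standard estimates

We state these in the above gauge. The estimates for $m$ pass to the limit that defines a singular conjugate heat kernel.

By [Per, §9], for every heat solution $U$,
$$w\le0,\qquad \frac d{ds}\int Uw\,dm=2\int U|\Sigma|^2dm .\tag{2.1}$$
In particular $\mathcal W'=2\|\Sigma\|_2^2$. By (1.3),
$$R\ge-Y,\qquad F\ge-C,\qquad k_{a,b}(x,y)\le C(1-e^{a-b})^{-n/2}e^{F_a(y)} .\tag{2.2}$$

By [Bam1, Proposition 4.2], for $k=k_{a,b}(x,\cdot)$ and any $G_b$-unit vector $v\in T_xM$,
$$\int(\partial_v\log k)^2k\,dm\le\frac1{2(e^{b-a}-1)},\qquad\int|\nabla_x\log k|^4k\,dm\le\frac C{(b-a)^2}.\tag{2.3}$$

By [Bam1, Proposition 5.13], a conjugate heat kernel of the original flow satisfies $\int(|\nabla_y\log K|^2+R)K\,dg\le n/(2\tau)$ after elapsed time $\tau$. Since $\nabla_y\log k=\nabla_y\log K+\nabla F$, this gives
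$$\|\nabla F\|_2\le C,\qquad\iint|\nabla_y\log k_{a,b}|^2k_{a,b}\,dm\,dm\le\frac C{1-e^{a-b}} .\tag{2.4}$$

Let $\operatorname{Var}_{a,b,x}$ denote variance with respect to $k_{a,b}(x,\cdot)m$. If $u$ is $1$-Lipschitz for $d_a$, the Poincaré inequality of Hein–Naber [HN] gives
$$\operatorname{Var}_{a,b,x}(u)\le2(b-a),\qquad\operatorname{Var}_m(u)\le2 .\tag{2.5}$$
We have $\iint d_s^2\,dm\,dm\le C$ by [Bam1, §3]. Together with the Gaussian concentration implied by the log-Sobolev inequality of [HN], this gives points $o_s$ with
$$m\{d_s(\cdot,o_s)\ge C+z\}\le e^{-z^2/4}\qquad(z\ge0).\tag{2.6}$$

Finally, (2.3) and Bochner's formula give, respectively,
$$|\nabla P_{a,b}u|^2(x)\le\frac{\operatorname{Var}_{a,b,x}(u)}{2(e^{b-a}-1)},\qquad|\nabla P_{a,b}u|_{G_b}^2\le P_{a,b}|\nabla u|^2_{G_a}.\tag{2.7}$$
The second inequality extends to Lipschitz $u$ by approximation.

**Lemma 4.** *For any two rescalings or tangent flows, and $0<\eta<A$,*
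$$d_{\mathbb F}^{[-A,0)}\le d_{\mathbb F}^{[-A,-\eta]}+C\sqrt\eta,\qquad d_{\mathbb F}^{[-A,0)}\le C.$$

*Proof.* Both pairs satisfy $\iint d_t\,d\nu_td\nu_t\le C\sqrt{|t|}$. By monotonicity and convexity of $W_1$,
$$\int W_1(\nu_{x|t_1},\nu_{t_1})\,d\nu_{t_2}(x)\le C\sqrt{|t_2|}.$$
So for any coupling, the left side of (1.1) is at most $C\sqrt{|t_2|}+W_1^{Z_{t_1}}(\nu^1_{t_1},\nu^2_{t_1})$.

Suppose (1.1) holds on $[-A,-\eta]$. Then the last term is at most $r$ for $t_1\le-\eta$. For $t>-\eta$, form $Z_t$ by identifying one point in each slice whose mean distance to that slice is at most $C\sqrt{|t|}$, and use any coupling. The last term is then at most $C\sqrt\eta$ for $t_1>-\eta$. This proves the first bound. Using this construction at all times proves the second. ∎

## 3. Three lemmas

Let $a<c<b$. By Cauchy–Schwarz, (2.3) and (2.4),
$$\begin{aligned}\sup_z\int|\nabla_zk_{a,c}(z,y)|\,dm(y)&\le C\omega_1(c),&\omega_1(c)&=(e^{c-a}-1)^{-1/2},\\ \Big\|\int|\nabla_zk_{c,b}(x,z)|\,dm(x)\Big\|_{L^2(dm(z))}&\le C\omega_2(c),&\omega_2(c)&=(1-e^{c-b})^{-1/2}.\end{aligned}\tag{3.1}$$
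The substitution $v=e^{a-c}$ shows that
$$\int_a^b\omega_1\omega_2\,dc=\int_{e^{a-b}}^1\frac{dv}{\sqrt{(1-v)(v-e^{a-b})}}=\pi .\tag{3.2}$$

**Lemma 5.** *For $a<b$ and $\sigma\ge0$,*
$$\|k_{a+\sigma,b+\sigma}-k_{a,b}\|_1\le C\int_a^{b+\sigma}\sqrt{\mathcal W'}\,ds .$$

*Proof.* Since $m$ is fixed and $\partial_cG=-2\Sigma$,
$$\int V(\partial_c\mathcal L_c)U\,dm=-2\int\Sigma_c(\nabla U,\nabla V)\,dm .$$
On smooth functions, Duhamel's formula gives $(\partial_a+\partial_b)P_{a,b}=\int_a^bP_{c,b}(\partial_c\mathcal L_c)P_{a,c}\,dc$. Hence
$$(\partial_a+\partial_b)k_{a,b}(x,y)=-2\int_a^b\!\!\int\Sigma_c\big(\nabla_zk_{a,c}(z,y),\nabla_zk_{c,b}(x,z)\big)\,dm(z)\,dc .$$
Take absolute values and integrate first in $x$ and $y$. By (3.1), the integral converges absolutely in $L^1$, and
$$\|(\partial_a+\partial_b)k_{a,b}\|_1\le C\int_a^b\omega_1(c)\omega_2(c)\|\Sigma_c\|_2\,dc .$$
Apply this to $(a+\theta,b+\theta)$ and integrate over $\theta\in[0,\sigma]$. The resulting bound is
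$$C\int_a^b\omega_1(c)\omega_2(c)\int_0^\sigma\|\Sigma_{c+\theta}\|_2\,d\theta\,dc.$$
The lemma follows from (3.2) and $\mathcal W'=2\|\Sigma\|_2^2$. ∎

The next lemma says that, on average, the short-time kernel $k_{a,a+h}(x,\cdot)m$ is concentrated near $x$ itself.

**Lemma 6.** *For $0<h\le1$, the function $T_{a,h}(x)=\int d_a(x,y)k_{a,a+h}(x,y)\,dm(y)$ satisfies $\|T_{a,h}\|_1\le C\sqrt h$.*

*Proof.* For $0<\theta\le h$ write $k=k_{a,a+\theta}$, and set
$$Q_\theta(x)=\int|\nabla_x\log k|^2k\,dm(y),\qquad E_\theta(x)=\int|\nabla_x^2\log k|^2k\,dm(y).$$
A positive heat solution on a Ricci flow satisfies $(\partial_t-\Delta)(|\nabla u|^2/u)=-2u|\nabla^2\log u|^2$. In our gauge this gives $(\partial_\theta-\mathcal L)Q=-Q-2E$. So $q(\theta)=\|Q_\theta\|_1$ satisfies $q'\le-2\|E_\theta\|_1$. Also $0\le q\le n/(2\theta)$ by (2.3). Integrating by parts,
$$\int_0^h\theta^{3/2}\|E_\theta\|_1\,d\theta\le\frac34\int_0^h\theta^{1/2}q\,d\theta\le C\sqrt h .\tag{3.3}$$

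Let $u$ be $1$-Lipschitz for $d_a$ and put $U=P_{a,a+\theta}u$. Then $|\nabla U|\le1$ and
$$\Delta U(x)=\int\big(u(y)-U(x)\big)\big(\Delta_x\log k+|\nabla_x\log k|^2\big)k\,dm(y).$$
By (2.3) and (2.5),
$$|\partial_\theta U|\le C\sqrt{\theta E_\theta}+C\theta^{-1/2}+|\nabla F_{a+\theta}| .$$
The right side does not depend on $u$. For each $x$ take $u=d_a(x,\cdot)$, integrate in $\theta$, and then integrate in $x$. By (2.4) and Cauchy–Schwarz,
$$\|T_{a,h}\|_1\le C\Big(\int_0^h\theta^{-1/2}d\theta\Big)^{1/2}\Big(\int_0^h\theta^{3/2}\|E_\theta\|_1d\theta\Big)^{1/2}+C\sqrt h .$$
Now use (3.3). ∎

The last lemma provides a cutoff function. Its first two parts are variants of arguments in [Bam3].

**Lemma 7.**

*(a) We have $\int e^{F/2}dm\le C$. For every Lipschitz $\zeta\ge0$,*
$$0\le-\int\zeta w\,dm\le C(\|\zeta\|_1+\|\nabla\zeta\|_2).$$

*(b) For $s'\ge s+1$,*
$$\|w_s-\mathcal W(s)\|_1\le2\big(\mathcal W(s')-\mathcal W(s)\big)+Ce^{-(s'-s)/2}.$$

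*(c) There is $C_0=C_0(n,Y)>0$ such that $F+C_0\ge1$ and $\rho=2\sqrt{F+C_0}$ satisfies*
$$|\nabla\rho|^2\le1+|w-\mathcal W|+n|\Sigma|^2 .$$

*Proof.* (a) Integration by parts gives
$$\int\zeta w\,dm=\int\zeta(|\nabla F|^2+R+F-n)\,dm-2\int\langle\nabla\zeta,\nabla F\rangle\,dm .$$
The second assertion follows from (2.1), (2.2) and (2.4). Taking $\zeta=1$ shows $-C\le\mathcal W\le0$.

For $\zeta=e^{\alpha F}$ with $0\le\alpha\le\frac12$, the identity and $w\le0$ give $\int Fe^{\alpha F}dm\le(n+Y)\int e^{\alpha F}dm$. Integrating this differential inequality in $\alpha$ proves the first assertion.

(b) Let $u$ be smooth with $|u|\le1$, and put $U_c=P_{s,c}(u-\int u\,dm)$. Then $|U_c|\le2$ and $\int U_c\,dm=0$. By (2.7), $|\nabla U_{s'}|\le e^{-(s'-s)/2}$. By (2.5), $\|U_{s'}\|_1\le\sqrt2\,e^{-(s'-s)/2}$. Part (a) with $\zeta=|U_{s'}|$ therefore gives $|\int U_{s'}w_{s'}\,dm|\le Ce^{-(s'-s)/2}$. By (2.1),
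$$\Big|\int u\,(w_s-\mathcal W(s))\,dm\Big|=\Big|\int U_sw_s\,dm\Big|\le2\big(\mathcal W(s')-\mathcal W(s)\big)+Ce^{-(s'-s)/2}.$$
Take the supremum over $u$.

(c) We have $|\nabla F|^2=F-w-R+2\operatorname{tr}\Sigma$ and $2\operatorname{tr}\Sigma\le1+n|\Sigma|^2$. So for large $C_0$,
$$|\nabla F|^2\le F+C_0+|w-\mathcal W|+n|\Sigma|^2.$$
Divide by $F+C_0\ge1$. ∎

## 4. From heat kernels to the $\mathbb F$-distance

**Proposition 8.** *Let $N,\lambda,\lambda',\Omega$ be as in Theorem 1(a), and let $\varepsilon\ge e^{-N/4}$. Suppose that*

1. *the oscillation of $\mathcal W$ on $\Omega$ is at most $\varepsilon$;*
2. *$\|k_{a,b}-k_{a',b'}\|_1\le\varepsilon(1+b-a)$ whenever $[a,b],[a',b']\subset\Omega$ have the same positive length.*

*Then $d_{\mathbb F}^{[-A,0)}(\mathcal X^\lambda,\mathcal X^{\lambda'})\le C\varepsilon^{1/(n+16)}$.*

*Proof.* Put $r=\varepsilon^{1/(n+16)}$. By Lemma 4 we may assume $r\le1/3$. Set
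$$h=r^2,\quad\Lambda=\log(1/r),\quad D=2.05\sqrt\Lambda,\quad D_0=2.9\sqrt\Lambda,\quad D_1=D_0+2D=7\sqrt\Lambda .$$
Since $2.05^2>4$ and $2.9^2>8$, estimate (2.6) and Lemma 7(a) give, at every time,
$$\int(d_s(\cdot,o_s)-D)_+\,dm\le Cr,\qquad D\cdot m\{\rho_s>D_0\}\le CDe^{-D_0^2/8}\le Cr .\tag{4.1}$$
Let $\Omega'=[2\log\lambda-N/4,\ 2\log\lambda'+N/4]$, and fix $a,a'\in\Omega'$.

**Step 1: transferring Lipschitz functions from $d_a$ to $d_{a'}$.** Put $b=a'-3h$. By hypothesis 1 there is $c\in[b+h,b+2h]$ with $\mathcal W'(c)\le\varepsilon/h$. Apply Lemma 7(b) with $s=c$ and $s'=c+N/2\in\Omega$, and then Lemma 7(c). This gives a function $\mathcal E\ge0$ with
$$|\nabla\rho_c|^2\le1+\mathcal E,\qquad\|\mathcal E\|_1\le C\varepsilon/h .\tag{4.2}$$
For $0<\theta\le1$ define
$$\eta_\theta(x)=\int|k_{b,b+\theta}(x,y)-k_{a,a+\theta}(x,y)|\,dm(y).$$
By hypothesis 2, $\|\eta_\theta\|_1\le2\varepsilon$.

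Let $u:M\to[0,2D]$ be $1$-Lipschitz for $d_a$. Define
$$u_1=P_{b,c}u,\qquad u_2=\min\{u_1,(D_1-\rho_c)_+\},\qquad u_3=P_{c,a'}u_2 .$$
Put $\theta=c-b\ge h$. Variance is the least mean square deviation from a constant, so (2.5) gives
$$\operatorname{Var}_{b,c,x}(u)\le\operatorname{Var}_{a,a+\theta,x}(u)+4D^2\eta_\theta(x)\le2\theta+4D^2\eta_\theta(x).$$
By the first inequality in (2.7),
$$|\nabla u_1|^2_{G_c}\le1+2D^2\eta_\theta/h .$$
The leading constant is $1$ because the constants in (2.5) and (2.7) match. Together with (4.2), this gives, almost everywhere,
$$|\nabla u_2|^2_{G_c}\le1+\mathbf 1_{\{\rho_c<D_1\}}\big(2D^2\eta_\theta/h+\mathcal E\big).$$

On $\{\rho_c<D_1\}$ we have $e^{F_c}\le e^{D_1^2/4}=r^{-49/4}$. Since $a'-c\ge h$, the kernel bound (2.2) and the second inequality in (2.7) give, everywhere on $M$,
$$|\nabla u_3|^2_{G_{a'}}\le1+Ch^{-n/2}r^{-49/4}\,\frac{D^2\varepsilon}h\le1+C\Lambda r^{7/4}\le1+Cr .\tag{4.3}$$

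Next, $u_2=u_1$ on $\{\rho_c\le D_0\}$. Compare $u_3$ successively with $P_{b,a'}u$, with $P_{a,a+3h}u$, and with $u$. This gives
$$|u_3-u|\le B_0:=2D\,P_{c,a'}\mathbf 1_{\{\rho_c>D_0\}}+2D\,\eta_{3h}+T_{a,3h}.\tag{4.4}$$
The function $B_0$ does not depend on $u$. By (4.1) and Lemma 6, $\|B_0\|_1\le Cr$.

**Step 2: comparing distances.** Apply (4.3) and (4.4) to $u=\min\{d_a(x,\cdot),2D\}$. For all $x,y$ we get
$$\min\{d_a(x,y),2D\}\le(1+Cr)\,d_{a'}(x,y)+B_0(x)+B_0(y).$$
By the triangle inequality, $d_a(x,y)\le d_{a'}(x,y)+B_1(x)+B_1(y)$, where
$$B_1=B_0+(d_a(\cdot,o_a)-D)_++Cr\,d_{a'}(\cdot,o_{a'}).$$
By (2.6) and (4.1), $\|B_1\|_1\le Cr$. Exchange $a$ and $a'$, add the two error functions, and add $r$. We obtain a continuous function $B\ge r$ with
$$|d_a(x,y)-d_{a'}(x,y)|\le B(x)+B(y),\qquad\|B\|_1\le Cr .$$
Consequently
$$d^Z(x,y)=\inf_z\big(d_a(x,z)+B(z)+d_{a'}(z,y)\big)$$
extends $d_a$ and $d_{a'}$ to a metric on $M\sqcup M$. The two copies of a point $z$ are at distance at most $B(z)$.

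**Step 3: verifying (1.1).** For $t\in[-A,-r^2]$ put
$$a(t)=2\log\lambda-\log|t|,\qquad a'(t)=2\log\lambda'-\log|t|.$$
Both lie in $\Omega'$, because $\log A\le N/4$ and $2\Lambda\le N/4$. The time-$t$ slices of $\mathcal X^\lambda$ and $\mathcal X^{\lambda'}$ are $(M,\sqrt{|t|}\,d_{a(t)},m)$ and $(M,\sqrt{|t|}\,d_{a'(t)},m)$. Let $Z_t$ be the space of Step 2 scaled by $\sqrt{|t|}$, and let $q_t$ be the diagonal coupling.

For $t_1=t_2$, the left side of (1.1) is at most $\sqrt A\,\|B\|_1$. For $t_1<t_2$, write $k=k_{a(t_1),a(t_2)}$, $k'=k_{a'(t_1),a'(t_2)}$ and $a'=a'(t_1)$. First move $k(x,\cdot)m$ identically to the second copy of $M$. Then transport its difference from $k'(x,\cdot)m$ through $o_{a'}$. Since both kernels have marginals $m$, the left side of (1.1) is at most $\sqrt A$ times
$$\begin{aligned}&\|B\|_1+\iint d_{a'}(y,o_{a'})\,|k-k'|\,dm\,dm\\&\qquad\le Cr+D\|k-k'\|_1+2\int(d_{a'}(\cdot,o_{a'})-D)_+dm .\end{aligned}$$
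By hypothesis 2, $\|k-k'\|_1\le\varepsilon(1+\log A+2\Lambda)$. With (4.1), the total is at most $Cr$. Thus $d_{\mathbb F}^{[-A,-r^2]}\le Cr$, and Lemma 4 finishes the proof. ∎

**Proof of Theorem 1.** By Lemma 5, Proposition 8 applies with $\varepsilon=CL(\Omega)+e^{-N/4}$. This proves (a).

For (b), let $\mathcal X^{\lambda_i}\to\mathcal X^\infty$ be any tangent flow. It is a metric soliton [Bam3], hence continuous in time. So, along a subsequence, the convergence is uniform on compact subintervals of $(-\infty,0)$ by [Bam2, §7]. By Lemma 4, $d_{\mathbb F}^{[-A,0)}(\mathcal X^{\lambda_i},\mathcal X^\infty)\to0$.

Apply (a) to the scales $\lambda$ and $\lambda_i$, in increasing order, with $N=|\log\lambda|$. For large $i$ we have $\Omega\subset\Omega_N$. The triangle inequality gives the stated bound as $i\to\infty$. This bound tends to zero as $|\log\lambda|\to\infty$, so the whole family $\mathcal X^\lambda$ converges to $\mathcal X^\infty$. ∎

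## 5. Proof of Corollary 2

**(a)** On the part of $\Omega_N$ where $S\le|s|\le2S$, Cauchy–Schwarz gives
$$\int\sqrt{\mathcal W'}\,ds\le C(S\cdot S^{-1-2\gamma})^{1/2}=CS^{-\gamma}.$$
Summing dyadically gives $L(\Omega_N)=O(N^{-\gamma})$, and Theorem 1(b) applies.

**(b)** Let $E=\lim\mathcal W-\mathcal W$. At a cylindrical singularity, the Łojasiewicz inequality of Fang–Li [FL1, Theorem 1.3] gives, for each $\alpha\in(0,3/4)$ and all large $s$,
$$E(s)\le C\big(E(s-\log2)-E(s+\log2)\big)^\alpha .$$
So $E_j=E(2j\log2)$ satisfies $E_{j+1}^{1/\alpha}\le C(E_j-E_{j+1})$. The standard iteration [CM, Lemma 6.9] gives $E(s)=O(s^{-\alpha/(1-\alpha)})$. Hence (a) applies with any $\gamma<1$.

**(c)** Let $(\hat M,\hat g,\hat f)$ be the normalized shrinker. By [LYZ, Theorem 1.2], there are an embedding $\psi:\hat M\to M$ and constants $0<c_0<2\gamma$ such that, for large integers $j$ and all $s\ge j$,
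$$\sum_{i=0}^2\Big(|\hat\nabla^i(\psi^*G_s-\hat g)|+|\hat\nabla^i(\psi^*F_s-\hat f)|\Big)\le Ce^{\hat f/2}s^{-\gamma}\quad\text{on }\{\hat f\le c_0\log j\}.$$
The constants $c_0,\gamma$ depend only on the shrinker. The right side is at most $Cj^{-(\gamma-c_0/2)}$. We use this to verify the hypotheses of Proposition 8 directly.

The shrinker has bounded curvature and satisfies $|\nabla\hat f|^2\le\hat f+C$. Its function $w$ is a constant $\hat w$. Its weighted measure gives mass at most $Ce^{-z/2}$ to $\{\hat f>z\}$ by [CZ].

Fix a smooth $\chi_0:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Let $\chi=\chi_0(\hat f-c_0\log j)\circ\psi^{-1}$, extended by zero. Choose $0<\kappa<\min\{\gamma-c_0/2,\ c_0/4\}$ and put $\varepsilon=j^{-\kappa}$. For large $j$ and all $s,s'\ge j$,
$$\|1-\chi\|_1+\big\||\nabla\chi|_{G_s}\big\|_2\le\varepsilon,\qquad|G_s-G_{s'}|_{G_s}+|w_s-\hat w|\le\varepsilon\ \text{ on }\operatorname{supp}\chi .$$
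Lemma 7(a) with $\zeta=1-\chi$ now gives $|\mathcal W(s)-\hat w|\le C\varepsilon$ for $s\ge j$.

To compare kernels, let $j\le a<b$. Let primes denote a shift of all times by some $\sigma\ge0$. For $a<c<b$ set
$$U=k_{a,c}(\cdot,y),\qquad V=k'_{c,b}(x,\cdot),\qquad\Theta_c(x,y)=\int\chi UV\,dm .$$
The limits of $\Theta_c$ at $c=b$ and $c=a$ are $\chi(x)k_{a,b}(x,y)$ and $k'_{a,b}(x,y)\chi(y)$. These are within $\varepsilon$ in $L^1$ of $k_{a,b}$ and $k'_{a,b}$, respectively. Integration by parts gives
$$\partial_c\Theta_c=\int\Big(\chi\big(\langle dU,dV\rangle'-\langle dU,dV\rangle\big)-V\langle d\chi,dU\rangle+U\langle d\chi,dV\rangle'\Big)dm .$$
By (3.1), $\|\partial_c\Theta_c\|_1\le C\varepsilon(\omega_1\omega_2+\omega_1+\omega_2)$. Integrating in $c$,
$$\|k_{a,b}-k'_{a,b}\|_1\le C\varepsilon(1+b-a).$$

So Proposition 8 applies to all $\lambda'\ge\lambda$, with $N=\log\lambda$, $j=\lfloor N\rfloor$, and $C\varepsilon$ in place of $\varepsilon$. Passing to the limit as in Theorem 1(b) proves (c) with $\beta=\kappa/(n+16)$. ∎

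## 6. Proof of Theorem 3

Constants may now depend on the flow. Let $(g^o_t,\nu^o_t)$ be the canonical flow of the shrinker, with $g^o_{-1}=g_o$.

### Upper bound

Let $\varrho(z)=z^{-p}$ in the slow case and $\varrho(z)=e^{-\gamma z}$ in the fast case. Fix $s$ far out in $\Omega_N$ and write $\varrho=\varrho(|s|)$. Consider
$$\tilde g_t=\psi_s^*(e^sg_{e^{-s}t}),\qquad t\in J=[-1,-\min\{A^{-2},e^{-1}\}],$$
with its reference measures $\tilde\nu_t$. We have $\tilde g_{-1}-g_o=O(\varrho)$ in every $C^k$. On a compact time interval, Ricci flow depends in a Lipschitz way on its initial metric, with a loss of two derivatives [BGI, Theorem A]. So $\tilde g_t-g_t^o=O(\varrho)$ on $J$ in every $C^k$. This step follows [CMZ2].

Let $U$ solve the $g^o$-heat equation with $1$-Lipschitz data at time $t_1\in J$. Bernstein's estimates give $|\nabla U|\le1$ and $|\nabla^2U|\le C(t-t_1)^{-1/2}$. Hence
$$|(\partial_t-\Delta_{\tilde g})U|\le C\varrho\,(t-t_1)^{-1/2}.$$
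By the maximum principle, $U$ is within $C\varrho$ of the $\tilde g$-solution with the same data. Kantorovich duality then gives
$$W_1^{g^o_{t_1}}(\tilde\nu_{x,t_2|t_1},\nu^o_{y,t_2|t_1})\le d_{g^o_{t_2}}(x,y)+C\varrho\qquad(t_1\le t_2\text{ in }J).\tag{6.1}$$

It remains to compare the reference measures. Near $g_o$, the minimizer of Perelman's $\mu(\cdot,1)$ is unique and depends analytically on the metric in a high Hölder norm [SW]. In particular, this dependence is locally Lipschitz. Let $\pi_t$ be the probability measure defined by the minimizer of $\mu(g_t,|t|)$, and set
$$\delta(s)=|t|^{-1/2}\,W_1^{g_t}(\nu_t,\pi_t),\qquad t=-e^{-s}.$$
This quantity is independent of the gauge. It is bounded because the rescaled diameters are bounded. For $t\in J$, both the metric $\tilde g_t$ and its minimizing measure are within $O(\varrho)$ of those of the shrinker. Thus
$$\Big|W_1^{g^o_t}(\tilde\nu_t,\nu^o_t)-\sqrt{|t|}\;\delta(s-\log|t|)\Big|\le C\varrho .\tag{6.2}$$

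Take $t_1=-1$ and $t_2=-1/e$ in (6.1), and integrate against an optimal coupling. With (6.2) this gives
$$\delta(s)\le e^{-1/2}\delta(s+1)+C\varrho(|s|).$$
Iterating $\lfloor|s|/2\rfloor$ times, in either case (A) or case (S), we get
$$\delta(s)\le C\varrho(|s|/2)+Ce^{-|s|/4}.\tag{6.3}$$

Glue the slices of $\tilde g$ and $g^o$ as in Step 2 of Proposition 8, with the constant function $B=C\varrho$. Let $q_t$ be an optimal coupling for $g_t^o$. By (6.1) and (6.2), the left side of (1.1) is at most $C\varrho+\sup_{t\in J}\delta(s-\log|t|)$. Take $s=2\log\lambda-\log A$, rescale by $\sqrt A$, and use (6.3). This proves both upper bounds.

### Lower bound

The following lemma shows that the Gromov–Wasserstein distance detects, at first order, every deformation that is not a Lie derivative.

**Lemma 9.** *Let $(M,g)$ be closed and connected. Let $g_i=g+r_i\xi_i$, where $0<r_i\to0$ and $\xi_i\to\xi_*$ smoothly. Suppose $(M,g_i)$ and $(M,g)$ embed isometrically in metric spaces $Z_i$. Let $q_i$ be probability measures on $M\times M$ whose second marginal is a fixed measure of full support. If*
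$$\int d^{Z_i}(x,y)\,dq_i=o(r_i),$$
*then $\xi_*=\operatorname{Lie}_Xg$ for a smooth vector field $X$.*

*Proof.* Write $d=d_g$, and pass to a weak limit $q$ of the $q_i$. Then
$$\iint|d(x,x')-d(y,y')|\,dq(x,y)\,dq(x',y')=0.$$
So $\operatorname{supp}q=\{(\iota(y),y):y\in M\}$ for a distance-preserving map $\iota$. Since $M$ is compact, $\iota$ is an isometry. After reparametrizing the second copy of $M$, we may assume that $\operatorname{supp}q$ is the diagonal.

By Markov's inequality, $d^{Z_i}=o(r_i)$ uniformly on sets whose $q_i$-measure tends to $1$. Hence for every $x\in M$ there are $x^i\to x$ and $y^i\to x$ with $d^{Z_i}(x^i,y^i)=o(r_i)$.

Suppose $x\ne x'$ are not cut points of each other, and let $\gamma$ be the unit speed minimizing geodesic between them. Put $I(x,x')=\frac12\int_\gamma\xi_*(\dot\gamma,\dot\gamma)$. The first variation formula gives
$$d(y^i,y'^i)=d_{g_i}(x^i,x'^i)+o(r_i)=d(x^i,x'^i)+r_iI(x,x')+o(r_i).\tag{6.4}$$

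Define $\mathcal D_k(x_1,\dots,x_k)=(d(x_j,x_l))_{j<l}$. Let $\mathcal U_k\subset M^k$ consist of the tuples of distinct points, no two of which are cut points of each other, near which $\mathcal D_k$ has constant rank. This set is open and dense.

By the constant rank theorem, $\mathcal D_k$ maps a small neighborhood of a tuple in $\mathcal U_k$ onto a submanifold. By (6.4), the vector $(I(x_j,x_l))_{j<l}$ is a limit of rescaled chords of this submanifold, with both endpoints converging to the image of the tuple. It therefore lies in the image of the differential of $\mathcal D_k$. That is, the linear system
$$(Dd)_{(x_j,x_l)}(X_j,X_l)=I(x_j,x_l),\qquad 1\le j<l\le k,\tag{6.5}$$
has a solution with $X_j\in T_{x_j}M$.

By Baire's theorem in $M^{\mathbb N}$, there is a dense sequence $(x_j)$ whose initial segments all lie in the sets $\mathcal U_k$. Let $V_k$ be the nonempty affine space of solutions of (6.5). For fixed $k$, the projections of $V_l$ to $V_k$ form a decreasing sequence of nonempty finite-dimensional affine spaces, so they stabilize. The stable images project onto one another. Hence there is an infinite sequence $(X_j)$ solving (6.5) for all $j<l$.

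Given $z\in M$, choose $n$ of the points $x_j$, close to but different from $z$, such that the gradients of $d(x_j,\cdot)$ form a basis at $z$. Near $z$, the corresponding $n$ equations
$$(Dd)_{(x_j,x)}(X_j,X(x))=I(x_j,x)$$
determine a smooth vector field $X$. It equals $X_l$ at every $x_l$ near $z$. By density, these local fields patch to a smooth field on $M$.

By continuity, every short unit speed geodesic $\gamma:[0,\ell]\to M$ satisfies
$$\langle X,\dot\gamma\rangle\Big|_0^\ell=\frac12\int_0^\ell\xi_*(\dot\gamma,\dot\gamma).$$
Differentiating at $\ell=0$ gives $\operatorname{Lie}_Xg=\xi_*$. ∎

Suppose the lower bound in Theorem 3 fails along a sequence $\lambda_i$. Put $s_i=2\log\lambda_i$ and $r_i=|s_i|^{-p}$. The time $-1$ slice of $\mathcal X^{\lambda_i}$ is isometric to $(M,g_o+\xi(s_i))$, and $\xi(s_i)/r_i\to\xi_*$ smoothly.

Condition (1.1) with $t_1=t_2=-1$ supplies the hypothesis of Lemma 9, so $\xi_*=\operatorname{Lie}_Xg_o$. Since $\operatorname{div}_{f_o}\xi_*=0$,
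$$\int|\xi_*|^2e^{-f_o}dg_o=-2\int\langle\operatorname{div}_{f_o}\xi_*,X\rangle e^{-f_o}dg_o=0 .$$
This contradicts $\xi_*\ne0$ and proves Theorem 3. ∎
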